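\documentclass[10pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\diam}{\operatorname{Diam}}
\newcommand{\sRips}{\operatorname{sRips}}
\newcommand{\e}{\varepsilon}
\newcommand{\cN}{\overline{N}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\yy}{\mathbf{y}}
\numberwithin{equation}{section}

\title[Selective Rips complexes detect geodesic circles: a short proof]
{A short proof that selective Rips complexes detect geodesic circles}
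\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of Virk states that a geodesic circle which is a bottleneck loop, and is homologous to a combination of other loops of at most the same length, creates a $2$-dimensional class in the persistent homology of selective Rips complexes at one third of its length. We give a short proof. The equilateral triples on the circle form a strict local minimum of the diameter function, and the signed indicator function of a small neighborhood of these triples is a cocycle that detects the class. No winding numbers are needed. The proof also weakens the convexity hypothesis of the theorem to a condition that always holds in complete Riemannian manifolds.
\end{abstract}

\maketitle

\section{Introduction}

The persistent homology of a metric space depends on its geometry as well as on its topology, and one would like to know which geometric features cause which births and deaths. For geodesic spaces the best understood features are isometrically embedded circles. Adamaszek and Adams \cite{AA} determined the homotopy types of the Rips complexes of a circle. Work of Plaut and Wilkins \cite{PW} and of Virk \cite{V1} ties deaths in dimension one to such circles, and to equilateral triples on them. In \cite{V2} Virk showed that a circle with a wide and well-behaved neighborhood can also cause a birth in dimension two.

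To dispense with the wide neighborhood, Virk \cite{V3} introduced \textbf{selective Rips complexes}. His main theorem \cite[Theorem 5.1]{V3} concerns a geodesic circle $\alpha$ which is a bottleneck loop, has arbitrarily small convex neighborhoods, and is homologous to a combination of other loops of length at most $|\alpha|$. It asserts that a $2$-dimensional class is born at scale $|\alpha|/3$. The only proof known to us is the original one, which evaluates a local winding number on an explicit cycle. Most of its effort goes into that invariant. One classifies the loops near $\alpha$ up to homotopy, shows that those shorter than $\alpha$ are contractible and that slightly longer ones wind at most once, and checks that the winding number of a triple is well defined and additive.

The purpose of this paper is to give a \textbf{shorter proof of the full theorem} (Theorem \ref{ThmMain}), in which none of these steps occurs. Let $E\subset X^3$ be the set of positively ordered equilateral triples on $\alpha$. The argument has three parts.
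\begin{enumerate}
\item The diameter function has a strict local minimum along $E$. Hence a shell around $E$ contains no triple of diameter below some bound $B>|\alpha|/3$.
\item The boundary of a selective $3$-simplex only records a small move of one vertex of a triangle, and a small move cannot cross the shell. Hence counting the triangles enclosed by the shell, with signs, gives a cocycle.
\item A homology from $\alpha$ to the other loops, closed up by one triangle per loop, gives a cycle. The cocycle counts the triangle on $\alpha$ and no other.
\end{enumerate}
Beyond basic topology, the proof quotes only the fact that singular homology can be computed from small simplices. Convexity serves only to make arcs of $\alpha$ of length $|\alpha|/3$ unique geodesics, so it can be dropped for complete Riemannian manifolds (Corollary \ref{CorRiem}).

Several ideas come from earlier work. The plan of testing a cycle against a function of triples, and the use of two close vertices in a selective $3$-simplex, are from \cite{V3}. Our cycle is a trimmed version of the one in \cite{V2,V3}. The closest relative of our cocycle is due to Gori\v can and Virk \cite[Section 5]{GV}, who detect an isolated local minimum of the distance function in dimension one by a signed count of the edges near a minimizing pair. We carry this count over to a circle of minimizing triples. Extrema of the diameter function were studied by Katz \cite{Katz}, and M\'emoli and Wang \cite{MW} show that the Rips filtration of a compact space can change only across stationary values of the diameter. Restricting small singular simplices to their vertices is a classical device, treated systematically in \cite{DP}.

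Section 2 fixes terminology and records two standard facts. Section 3 produces the shell, and Section 4 the cocycle. Section 5 proves the theorem and ends with a comment on localization and an example.

\section{Preliminaries}

We follow the terminology of \cite{V3}. Open and closed $r$-neighborhoods of a point or set $A$ are denoted by $N(A,r)$ and $\cN(A,r)$. We use the same letter for a loop and its image, and write $|\gamma|$ for the length of $\gamma$.

A \textbf{geodesic} is an isometric embedding of a compact interval. A metric space $X$ is \textbf{geodesic} if any two of its points are joined by a geodesic, and $A\subset X$ is \textbf{geodesically convex} if it contains every geodesic with endpoints in $A$. We call $X$ \textbf{semi-locally simply connected} if every neighborhood $U$ of every point $x$ contains a ball about $x$ all of whose loops are contractible in $U$.

A \textbf{geodesic circle} is an isometric embedding of $\RR/c\ZZ$, with its arc-length metric, for some $c>0$. A loop $\alpha$ of finite length is a \textbf{bottleneck loop} if it is the unique shortest loop of its free homotopy class in some neighborhood $U$. Explicitly, every loop of length at most $|\alpha|$ that is freely homotopic to $\alpha$ within $U$ has the same image as $\alpha$.

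The first lemma is folklore; compare \cite[Lemma 2.1]{V3}.

\begin{lemma}\label{LemClose}
Let $U$ be a neighborhood of a loop $\alpha$ in a geodesic, semi-locally simply connected space. There is $\delta>0$ such that every loop $\gamma$ with $d(\gamma(t),\alpha(t))<\delta$ for all $t$ is freely homotopic to $\alpha$ within $U$.
\end{lemma}

\begin{proof}
By compactness of $\alpha$, choose $\delta$ so that all loops in all balls $N(\alpha(t),2\delta)$ are contractible in $U$. Divide the circle into intervals whose images under $\alpha$ have diameter less than $\delta$. At each division point $t$ join $\alpha(t)$ to $\gamma(t)$ by a geodesic. The resulting quadrilateral over an interval $[t,t']$ lies in $N(\alpha(t),2\delta)$, so it extends to a map of a square into $U$. These squares form the homotopy.
\end{proof}

Call a singular simplex \textbf{small} if its image has diameter at most $1$, and a singular chain small if all its simplices are. The second lemma is the subdivision theorem \cite[Proposition 2.21]{Hat}, applied to the family of all subsets of diameter at most $1$.

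\begin{lemma}\label{LemSmall}
In a metric space, the inclusion of the small chains into all singular chains is a chain homotopy equivalence. In particular, with coefficients in any Abelian group, a small nullhomologous cycle bounds a small chain.
\end{lemma}

\section{Geometric Lemmas}\label{SecGeom}

Here we show that the equilateral triples on $\alpha$ are separated from all other triples of at most the same diameter.

\textbf{Standing assumptions for Sections 3 and 4}:
\begin{enumerate}
\item[(A)] $X$ is geodesic, locally compact and semi-locally simply connected;
\item[(B)] $\alpha\colon\RR/3\ZZ\to X$ is a geodesic circle of length $3$ and a bottleneck loop;
\item[(C)] for every $t$, the arc $\alpha|_{[t,t+1]}$ is the only geodesic from $\alpha(t)$ to $\alpha(t+1)$.
\end{enumerate}

\begin{remark}\label{RemConvex}
Assumption (C) holds if $\alpha$ has arbitrarily small geodesically convex neighborhoods. A geodesic with endpoints on $\alpha$ then lies in all these neighborhoods, hence in $\alpha$. In a circle of length $3$, points at distance $1$ are joined by only one geodesic.
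\end{remark}

\begin{lemma}\label{LemRigid}
Let $\gamma_n\colon\RR/3\ZZ\to X$ be $1$-Lipschitz loops with $\gamma_n(j)\to\alpha(j)$ for $j=0,1,2$. Then $\gamma_n$ has the same image as $\alpha$ for all large $n$.
\end{lemma}

\begin{proof}
Take $U$ from the bottleneck property and $\delta$ from Lemma \ref{LemClose}, so small that $\cN(\alpha,\delta)$ is compact. As $|\gamma_n|\leq 3$, it suffices to show that for large $n$ we have $d(\gamma_n(t),\alpha(t))<\delta$ for all $t$.

Suppose not. The inequality holds at $t=0$ for large $n$, so by continuity there are infinitely many $n$ with $d(\gamma_n(t_n),\alpha(t_n))=\delta$ for some $t_n$. Along a subsequence, the $t_n$ lie in one interval $[j,j+1]$ and converge to some $t$, and $\gamma_n(t_n)$ converges to some $z$. The Lipschitz condition gives
\[
d(\alpha(j),z)\leq t-j,\qquad d(z,\alpha(j+1))\leq j+1-t.
\]
Since $d(\alpha(j),\alpha(j+1))=1$, both are equalities and $z$ lies on a geodesic from $\alpha(j)$ to $\alpha(j+1)$. Now (C) gives $z=\alpha(t)$, whereas $d(z,\alpha(t))=\delta$.
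\end{proof}

Give $X^3$ the maximum metric. For a triple $\xx=(x_0,x_1,x_2)$ let $\diam\xx=\max_{i,j}d(x_i,x_j)$. Consider the compact set
\[
E=\{(\alpha(t),\alpha(t+1),\alpha(t+2))\mid t\in\RR/3\ZZ\}\subset X^3 .
\]
It is invariant under cyclic permutations of the entries, and its members have diameter $1$.

\begin{lemma}\label{LemShell}
There are $\e>0$ and $B>1$ such that for all $\xx\in X^3$:
\begin{enumerate}
\item if $\diam\xx\leq 1$ and $d(\xx,E)\leq 2\e$, then $\xx\in E$;
\item if $\diam\xx<B$ and $d(\xx,E)\leq 2\e$, then $d(\xx,E)<\e$.
\end{enumerate}
\end{lemma}

\begin{proof}
If (1) fails for every $\e$, then some triples $\xx^n\notin E$ of diameter at most $1$ converge to a point of $E$. After shifting the parameter of $\alpha$, this point is $(\alpha(0),\alpha(1),\alpha(2))$. Join the entries of $\xx^n$ by three geodesics, each traversed at constant speed in unit time. This gives a $1$-Lipschitz loop $\gamma_n$ with $\gamma_n(j)=x^n_j$. By Lemma \ref{LemRigid}, for large $n$ the entries of $\xx^n$ lie on $\alpha$, and we may write $x^n_j=\alpha(s_j)$ with $|s_j-j|<1/4$. The numbers
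\[
s_1-s_0,\qquad s_2-s_1,\qquad s_0+3-s_2
\]
lie in $(1/2,3/2)$, so they are the distances between the entries. They are therefore at most $1$. As their sum is $3$, each equals $1$. Thus $\xx^n\in E$, a contradiction.

Now choose $\e$ satisfying (1) and so small that $\cN(E,2\e)$ is compact. By (1), the continuous function $\diam$ exceeds $1$ on the compact shell $\{\xx\mid \e\leq d(\xx,E)\leq 2\e\}$. It thus has a lower bound $B>1$ there, which proves (2).
\end{proof}

\begin{definition}\label{DefOmega}
Fix $\e$ and $B$ as in Lemma \ref{LemShell}, and let $\chi\colon X^3\to\{0,1\}$ be the indicator function of $N(E,\e)$. The \textbf{signed indicator} $\omega\colon X^3\to\ZZ$ is
\[
\omega(x,y,z)=\chi(x,y,z)-\chi(y,x,z).
\]
\end{definition}

\begin{lemma}\label{LemOmega}
The signed indicator has the following properties.
\begin{enumerate}
\item It changes sign when two entries are exchanged, and so vanishes when two entries are equal.
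\item If $\xx$ and $\yy$ have diameter less than $B$ and $d(\xx,\yy)<\e$, then $\omega(\xx)=\omega(\yy)$.
\item It equals $1$ on $E$. If $\diam\xx\leq 1$ and $\omega(\xx)\neq 0$, then $\xx$ is a permutation of a member of $E$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) holds because $\chi$ is invariant under cyclic permutations. For (2), if $\chi(\xx)=1$ then $d(\yy,E)<2\e$, so $\chi(\yy)=1$ by Lemma \ref{LemShell}(2). By symmetry $\chi(\xx)=\chi(\yy)$, and the same applies to the transposed triples. For (3), Lemma \ref{LemShell}(1) says that on triples of diameter at most $1$, $\chi$ is the indicator function of $E$. Transposing a member of $E$ reverses its cyclic order on $\alpha$ and so takes it out of $E$.
\end{proof}

\section{Selective Rips complexes}

We now recall the complexes, in the case that the theorem uses, and check that $\omega$ is a cocycle on them.

\begin{definition}[{\cite[Definition 4.1]{V3}}]
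Let $a\geq b>0$. The simplices of the \textbf{selective Rips complex} $\sRips(X;a,2,b)$ are the finite subsets of $X$ that have diameter less than $a$ and can be covered by three sets of diameter less than $b$.
\end{definition}

The covering condition is vacuous for sets of at most three points. We use oriented chains, with $\la x_0,\ldots,x_n\ra=0$ when two entries coincide; the usual boundary formula remains valid for such symbols. For an Abelian group $G$, Lemma \ref{LemOmega}(1) lets us evaluate $\omega$ on $2$-chains with coefficients in $G$:
\[
\omega\Big(\sum_i h_i\la x_i,y_i,z_i\ra\Big)=\sum_i\omega(x_i,y_i,z_i)\,h_i\in G .
\]

\begin{proposition}\label{PropCocycle}
If $a\leq B$ and $b\leq\e$, then $\omega$ vanishes on boundaries in $\sRips(X;a,2,b)$. Hence it induces a homomorphism $H_2(\sRips(X;a,2,b);G)\to G$.
\end{proposition}

\begin{proof}
Two of the four vertices of a $3$-simplex lie in the same covering set. Up to sign the simplex is therefore $\sigma=\la x,x',y,z\ra$ with $d(x,x')<\e$, and
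\[
\omega(\partial\sigma)=\omega(x',y,z)-\omega(x,y,z)+\omega(x,x',z)-\omega(x,x',y).
\]
By Lemma \ref{LemOmega}(2), replacing $x'$ by $x$ changes none of the terms. After this replacement the first two terms cancel and the last two vanish.
\end{proof}

\section{Detection of geodesic circles}

It remains to find a cycle on which $\omega$ is non-zero. The following is \cite[Theorem 5.1]{V3}, with a weaker alternative added to its third hypothesis.

\begin{theorem}\label{ThmMain}
Let $\alpha$ be a geodesic circle in a geodesic, locally compact, semi-locally simply connected space $X$, and let $G$ be an Abelian group. Suppose that:
\begin{enumerate}
\item $\alpha$ is a bottleneck loop;
\item $g[\alpha]=\sum_{i=1}^k g_i[\beta_i]$ in $H_1(X;G)$, where $g,g_i\in G$, $g\neq 0$, and each $\beta_i$ is a loop of length at most $|\alpha|$ whose image differs from that of $\alpha$;
\item $\alpha$ has arbitrarily small geodesically convex neighborhoods or, more generally, any two points of $\alpha$ at distance $|\alpha|/3$ are joined by only one geodesic in $X$.
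\end{enumerate}
Then there are $B_1>|\alpha|/3$ and $B_2>0$ with the following property. For any increasing bijections $a\geq b\colon(0,\infty)\to(0,\infty)$ there are classes
\[
Q_r\in H_2(\sRips(X;a(r),2,b(r));G),
\]
defined whenever $a(r)>|\alpha|/3$, such that:
\begin{enumerate}
\item[(i)] the maps $i_{r_1,r_2}$ induced by inclusion satisfy $i_{r_1,r_2}(Q_{r_1})=Q_{r_2}$ whenever $r_1<r_2$ and $a(r_1)>|\alpha|/3$;
\item[(ii)] if $|\alpha|/3<a(r)<B_1$ and $b(r)<B_2$, then $Q_r\neq 0$, and $Q_r$ is not in the image of $i_{q,r}$ for any $q$ with $a(q)\leq|\alpha|/3$.
\end{enumerate}
\end{theorem}

\begin{remark}
In \cite{V3} the coefficient $g$ of $\alpha$ is left implicit; for a ring one takes $g=1$. We allow any $g\neq0$, and the combination on the right may be trivial. The uniqueness in our definition of a bottleneck loop is the meaning given in the abstract of \cite{V3} and used in its proofs. We do not treat the separate variant for ordinary Rips complexes in \cite[Remark 5.2]{V3}, which assumes a wide convex neighborhood.
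\end{remark}

\begin{proof}[Proof of Theorem \ref{ThmMain}]
Rescale the metric so that $|\alpha|=3$. By Remark \ref{RemConvex} the assumptions of Section \ref{SecGeom} hold. Put $B_1=B$ and $B_2=\e$.

\textbf{The cycle.} Let $K$ be the simplicial complex of all subsets of $X$ with at most three points and diameter at most $1$. It is contained in $\sRips(X;a(r),2,b(r))$ whenever $a(r)>1$. Sending a small singular simplex of dimension at most $2$ to the list of its vertices defines a homomorphism $V$ from small chains to chains of $K$, and $V$ commutes with $\partial$.

Cut $\alpha$ at $0,1,2$, and cut each $\beta_i$ into three consecutive paths of length at most $1$. For each of these loops $\gamma$, let $\hat\gamma$ be the sum of its three paths and let $T_\gamma=\la x_0,x_1,x_2\ra$ list the three cut points in order. Then $\hat\gamma$ is a small cycle representing $[\gamma]$, and $V(\hat\gamma)=\partial T_\gamma$. By hypothesis (2) and Lemma \ref{LemSmall} there is a small $2$-chain $W$ with $\partial W=g\hat\alpha-\sum_i g_i\hat\beta_i$. Hence
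\[
C=g\,T_\alpha-\sum_{i=1}^k g_i\,T_{\beta_i}-V(W)
\]
is a $2$-cycle in $K$. Define $Q_r=[C]$. Since $C$ does not depend on $r$, (i) holds.

\textbf{The value of $\omega$.} We evaluate $\omega$ on the three kinds of triangles in $C$.
\begin{itemize}
\item We have $\omega(T_\alpha)=1$ by Lemma \ref{LemOmega}(3).
\item Suppose $\omega(T_{\beta_i})\neq 0$. By Lemma \ref{LemOmega}(3) the cut points of $\beta_i$ are $\alpha(t),\alpha(t+1),\alpha(t+2)$ in some order. The three paths of $\beta_i$ have length at most $1$ and join points at distance $1$, so they are geodesics up to parameterization. By (C) they trace the three arcs of $\alpha$ between these points, contrary to hypothesis (2). Thus $\omega(T_{\beta_i})=0$.
\item The image $A$ of a singular simplex of $W$ is connected and has diameter at most $1$. By Lemma \ref{LemOmega}(2), $\omega$ is locally constant on the connected set $A^3$. It vanishes at the triples $(x,x,x)$, hence on all of $A^3$. Thus $\omega(V(W))=0$.
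\end{itemize}
Consequently $\omega(C)=g\neq 0$.

Let $r$ be as in (ii). By Proposition \ref{PropCocycle}, $\omega$ takes the value $g$ on every cycle representing $Q_r$, so $Q_r\neq0$. If $a(q)\leq 1$, every triangle of $\sRips(X;a(q),2,b(q))$ has diameter less than $1$, and $\omega$ vanishes on it by Lemma \ref{LemOmega}(3). So no cycle of that complex represents $Q_r$.
\end{proof}

\begin{corollary}\label{CorRiem}
If $X$ is a complete connected Riemannian manifold without boundary, Theorem \ref{ThmMain} holds without hypothesis (3).
\end{corollary}

\begin{proof}
Let $|\alpha|=3$. A geodesic from $\alpha(t)$ to $\alpha(t+1)$, continued along $\alpha$ to $\alpha(t+3/2)$, is a shortest path. It therefore solves the geodesic equation. So does $\alpha|_{[t,t+3/2]}$, and the two share a final segment. Hence they coincide, and the second form of hypothesis (3) holds.
\end{proof}

\subsection{Localizing geodesic circles}

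The cocycle also locates $\alpha$. For $r$ as in (ii), every cycle representing $Q_r$ contains a triangle on which $\omega$ is non-zero. By Definition \ref{DefOmega} its vertices lie within $B_2$ of three equally spaced points of $\alpha$. The proof of Lemma \ref{LemShell} allows $B_2$ to be arbitrarily small, with $B_1$ depending on it.

\subsection{Example}

The second form of hypothesis (3) is strictly weaker than the first. Let $X$ be the metric graph with two vertices joined by three edges of length $3/2$, and let $\alpha$ be formed by two of the edges. It is a geodesic circle and a bottleneck loop. With suitable orientations it is homologous to the sum of the other two embedded circles, both of length $3$. Every geodesically convex set containing $\alpha$ contains the third edge, so $\alpha$ has no small convex neighborhood. However, points at distance $1$ are joined by only one geodesic, since $X$ contains no embedded circle of length at most $2$. Theorem \ref{ThmMain} thus yields a $2$-dimensional class born at scale $1$.

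\end{document}
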